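\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\calclayout

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title[A short proof of unitriangular symplectic factorization]{A short proof of the unitriangular factorization of holomorphic symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang, Kutzschebauch and Tran that a null-homotopic holomorphic map from a $d$-dimensional reduced Stein space to $\mathrm{Sp}_{2n}(\CC)$ is a product of boundedly many holomorphic unitriangular symplectic matrices. We apply the Oka principle to a space of chains of vectors, which is defined by open conditions and is elliptic by means of linear vector fields. No singularity set or stratification has to be studied, and neither the case of $\mathrm{SL}_2(\CC)$ nor the factorization of continuous matrices is assumed. The proof also shows that $4d+5$ factors suffice for every $n$.
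\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaussian elimination writes a complex matrix of determinant one as a product of unitriangular matrices. Since the choice of pivots is discontinuous, it says little about matrices that depend on a parameter. Vaserstein \cite{Vas} proved that a continuous map from a finite dimensional normal space to $\mathrm{SL}_n(\CC)$ has a continuous unitriangular factorization precisely when it is null-homotopic, that is, homotopic to a constant map. Gromov \cite{Gro} asked for a holomorphic analogue, which Ivarsson and Kutzschebauch \cite{IK} established on Stein spaces.

Let $\mathrm{Sp}_{2n}(\CC)$ be the group of the standard symplectic form $\Omega=\left[\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right]$. Its \textbf{elementary matrices} are
\[
M^-(A,Z)=\begin{bmatrix}I_n&0\\Z&I_n\end{bmatrix}\begin{bmatrix}A^{-T}&0\\0&A\end{bmatrix},
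\qquad
M^+(A,Z)=\begin{bmatrix}I_n&Z\\0&I_n\end{bmatrix}\begin{bmatrix}A^{-1}&0\\0&A^{T}\end{bmatrix},
\]
with $A$ upper unitriangular and $Z$ symmetric. We regard $A$ and $Z$ as points of $\CC^{n(n-1)/2}$ and $\CC^{n(n+1)/2}$. Factorization into the matrices $M^\pm(I_n,Z)$ was obtained for continuous maps by Ivarsson, Kutzschebauch and L{\o}w \cite{IKL1}. For holomorphic maps it is due to the same authors when $n=2$ \cite{IKL2} and to Schott \cite{Scho} in general. Huang, Kutzschebauch and Tran \cite{HKT} found a considerably simpler argument by admitting all elementary matrices as factors. Our subject is their main theorem \cite[Theorem 1.2]{HKT}, which is the following statement with an unspecified number $K=K(n,d)$.

\begin{theo}\label{main}
Let $n\ge1$, let $X$ be a reduced Stein space of finite dimension $d$, and put $K=4d+5$. For every null-homotopic holomorphic map $f\colon X\to\mathrm{Sp}_{2n}(\CC)$ there are holomorphic maps $A_j\colon X\to\CC^{n(n-1)/2}$ and $Z_j\colon X\to\CC^{n(n+1)/2}$, $1\le j\le K$, such that
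\[
f=M^-(A_1,Z_1)\,M^+(A_2,Z_2)\cdots M^-(A_K,Z_K).
\]
\end{theo}

The proof in \cite{HKT}, the simplest earlier one that we know, studies the last row of a product of elementary matrices as a function of the factors. It determines and removes the singularity set of this map, stratifies the target, and over each stratum reduces the $2n$ equations of a fiber to one. It also relies on two other factorization theorems. One is the holomorphic theorem for $\mathrm{SL}_2(\CC)$ from \cite{IK}, which starts the induction on $n$. The other is the continuous theorem of \cite{IKL1}, which rests on the uniform homotopies of Calder and Siegel \cite{CS}.

Our proof needs none of these steps and neither of these theorems. Its only deep ingredient is the Oka principle for elliptic submersions, a special case of the stratified principle used in \cite{IK,IKL2,Scho,HKT}.

For $d=1$ and $d=2$ it is known that $4$ and $5$ factors suffice, respectively \cite{HKS}, so our value of $K$ is not optimal. For $d\ge3$, however, we know of no earlier explicit bound valid for all $n$. We refer to the survey \cite{HK} for the known estimates. We also obtain explicit bounds in the theorems of \cite{IKL1} and \cite{Scho}.

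\begin{coro}\label{bounds}
\textup{(a)} A null-homotopic continuous map from a paracompact Hausdorff space of covering dimension $m<\infty$ to $\mathrm{Sp}_{2n}(\CC)$ is a product of $2m+5$ continuous elementary matrices.

\textup{(b)} A map $f$ as in Theorem \ref{main} is a product of $7(4d+5)$ holomorphic matrices of the form $M^\pm(I_n,Z)$.
\end{coro}

\subsection{Strategy of the proof}

From now on we reverse the order of the last $n$ basis vectors of $\CC^{2n}$ and call the resulting basis $e_1,\dots,e_{2n}$. The symplectic form becomes
\[
\omega(v,w)=v^T\tilde\Omega_nw,\qquad \tilde\Omega_n=\begin{bmatrix}0&L_n\\-L_n&0\end{bmatrix},
\]
where $L_n$ has ones on the antidiagonal and zeros elsewhere. In particular $\omega(e_1,e_{2n})=1$. We write $G_n$ for the symplectic group in this basis, and $G_0$ for the trivial group. The matrices $M^-(A,Z)$ and $M^+(A,Z)$ become exactly the lower and the upper unitriangular elements of $G_n$, and $A$ and $Z$ are polynomials in their entries. So we have to write $f$ as a product of $K$ holomorphic maps to $G_n$ that are alternately lower and upper unitriangular.

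If $g=M_1\cdots M_{2r}$ is such a product, then consecutive vectors in the sequence
\[
e_{2n},\quad M_1e_1,\quad M_1M_2e_{2n},\quad M_1M_2M_3e_1,\quad\dots,\quad ge_{2n}
\]
have symplectic product $\pm1$. We keep only the vectors, and ask only that these products be \emph{nonzero}. For $r\ge1$ this gives the \textbf{space of chains}
\[
C_r=\bigl\{(g,v_1,\dots,v_{2r-1})\in G_n\times(\CC^{2n})^{2r-1}:\ \omega(v_{j-1},v_j)\ne0\ \text{ for } 1\le j\le 2r\bigr\},
\]
where $v_0=e_{2n}$ and $v_{2r}=ge_{2n}$. It is an open subset of a product, so the projection $\pi\colon C_r\to G_n$ is a submersion at every point. We look for a null-homotopic holomorphic lift
\[
\begin{tikzcd}
& C_r\arrow[d,"\pi"]\\
X\arrow[ur,dashed,"F"]\arrow[r,"f"'] & G_n.
\end{tikzcd}
\]
Each $v_j$ only has to avoid two hyperplanes, and this makes $\pi$ elliptic (Proposition \ref{elliptic}). For $r=2d+1$ a continuous lift is given by an explicit formula (Proposition \ref{lift}), and the Oka principle makes it holomorphic. A chain supplies nonzero pivots for Gaussian elimination, which reduces the problem to $G_{n-1}$ (Proposition \ref{gauss}).

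The scheme of lifting by the Oka principle and inducting on $n$ is that of \cite{IK,HKT}. Joining two vectors through a third that is orthogonal to neither is familiar from the proof that transvections generate the symplectic group, and Barge and Lannes \cite{BaLa} relate elementary factorizations to chains of transverse Lagrangians. Other borrowed devices are credited where they occur.

\section{The Oka principle for elliptic submersions}

We recall the form of the Oka principle that we need. A general reference is \cite[Chapter 6]{For2}.

\begin{defi}
Let $\pi\colon E\to B$ be a surjective holomorphic submersion of complex manifolds. A \emph{dominating fiber spray} on a trivial bundle is a holomorphic map $s\colon E\times\CC^k\to E$ such that $s(z,0)=z$, $\pi(s(z,t))=\pi(z)$, and the differential of $s(z,\cdot)$ at $0$ has image $\ker d\pi_z$, for all $z\in E$ and $t\in\CC^k$. In this paper we call $\pi$ \textbf{elliptic} if it has such a spray.
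\end{defi}

\begin{rema}\label{flows}
Suppose that finitely many complete holomorphic vector fields on $E$ span $\ker d\pi$ at every point. If $\varphi_1^t,\dots,\varphi_k^t$ are their flows, then $s(z,t)=\varphi_1^{t_1}\circ\dots\circ\varphi_k^{t_k}(z)$ is a dominating fiber spray \cite{Gro}.
\end{rema}

\begin{theo}[Gromov, Forstneri\v c]\label{oka}
Let $\pi\colon E\to B$ be an elliptic submersion, $X$ a finite dimensional reduced Stein space, and $f\colon X\to B$ a holomorphic map. Then every continuous lift $X\to E$ of $f$ is homotopic, through lifts of $f$, to a holomorphic one.
\end{theo}

This is the Oka principle for sections of the pullback $f^*E\to X$, which inherits the spray. See \cite{Gro,FP} for Stein manifolds and \cite[Theorem 8.3]{For1} for Stein spaces.

\section{Proof of main theorem}

We write matrices in blocks of sizes $1$, $2n-2$, $1$, the middle block being empty if $n=1$. Let $R^-$ and $R^+$ be the subgroups of $G_n$ consisting of the lower and the upper block triangular matrices with identity blocks on the diagonal. Let $H$ be the subgroup of block diagonal matrices. With $J=\tilde\Omega_{n-1}$, the elements of $R^-$, $R^+$ and $H$ are, respectively,
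\[
\begin{bmatrix}1&0&0\\y&I&0\\c&-y^TJ&1\end{bmatrix},\qquad
\begin{bmatrix}1&y^TJ&c\\0&I&y\\0&0&1\end{bmatrix},\qquad
\begin{bmatrix}\lambda&0&0\\0&h&0\\0&0&\lambda^{-1}\end{bmatrix},
\]
where $y\in\CC^{2n-2}$, $c\in\CC$, $\lambda\in\CC^*$ and $h\in G_{n-1}$ are arbitrary. The group $H$ normalizes $R^-$ and $R^+$.

\begin{prop}\label{gauss}
There are holomorphic maps $u_1,\dots,u_{2r+1}$ on $C_r$, with values alternately in $R^-$ and $R^+$, and a holomorphic map $\ell\colon C_r\to H$, such that $g=u_1\cdots u_{2r+1}\,\ell$ at every point $(g,v_1,\dots,v_{2r-1})$ of $C_r$.
\end{prop}

\begin{proof}
Extend the chain by $v_{2r+1}=ge_1$, so that $\omega(v_{2r},v_{2r+1})=-1\neq0$. Put $\varepsilon_j=e_{2n}$ for even $j$ and $\varepsilon_j=e_1$ for odd $j$. We choose the $u_j$ successively so that $q_j=u_1\cdots u_j$ satisfies $q_j\varepsilon_j\in\CC^*v_j$. This holds for $q_0=I$.

Given $q_{j-1}$, the vector $w=q_{j-1}^{-1}v_j$ satisfies $\omega(\varepsilon_{j-1},w)\ne0$. For odd $j$ this says that its first coordinate $w_1$ is nonzero, and we let $u_j$ be the element of $R^-$ with first column $w/w_1$. For even $j$ it says that $w_{2n}\ne0$, and we let $u_j$ be the element of $R^+$ with last column $w/w_{2n}$. In both cases $u_j$ is holomorphic on $C_r$ and $q_j\varepsilon_j\in\CC^*v_j$.

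Since $u_{2r+1}$ fixes $e_{2n}$, we end with $q_{2r+1}e_1\in\CC^*ge_1$ and $q_{2r+1}e_{2n}\in\CC^*ge_{2n}$. Hence $\ell=q_{2r+1}^{-1}g$ preserves the lines $\CC e_1$ and $\CC e_{2n}$, and therefore also the $\omega$-orthogonal complement of their sum. Thus $\ell\in H$.
\end{proof}

We postpone the proof of the next proposition to Section \ref{sec-ell}.

\begin{prop}\label{elliptic}
For all $n,r\ge1$ the projection $\pi\colon C_r\to G_n$ is an elliptic submersion.
\end{prop}

To construct a continuous lift we use a standard property of covering dimension \cite{Ost}.

\begin{lemm}\label{cover}
Let $\mathcal V$ be an open cover of a paracompact Hausdorff space $X$ of covering dimension less than $r$. Then $X=U_1\cup\dots\cup U_r$, where each $U_j$ is a disjoint union of open sets, each contained in a member of $\mathcal V$.
\end{lemm}

\begin{proof}
Take a locally finite partition of unity $(\phi_i)$ subordinate to $\mathcal V$ with at most $r$ functions nonzero at any point. For a nonempty finite set $S$ of indices, let $V_S$ be the open set on which $\min_{i\in S}\phi_i$ is positive and exceeds every $\phi_k$ with $k\notin S$. The sets $V_S$ with $|S|=j$ are pairwise disjoint. Let $U_j$ be their union. A point $x$ lies in $V_S$ for $S=\{i:\phi_i(x)>0\}$, so $U_1,\dots,U_r$ cover $X$.
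\end{proof}

The next proof runs through a homotopy along the partial sums of a partition of unity, as in the classical proof of the covering homotopy theorem (see \cite{Dol}).

\begin{prop}\label{lift}
Let $X$ be a paracompact Hausdorff space of covering dimension less than $r$. Every null-homotopic continuous map $f\colon X\to G_n$ has a null-homotopic continuous lift $X\to C_r$.
\end{prop}

\begin{proof}
Step 1: There is a homotopy $f_t\colon X\to G_n$ from $f_0=I$ to $f_1=f$ such that every path $t\mapsto f_t(x)$ is of class $C^1$. Indeed, as $G_n$ is connected, there is a homotopy $\tilde f_t$, $t\in\mathbb R$, equal to $I$ for $t\le1/3$ and to $f$ for $t\ge2/3$. Let $\sigma\colon W\to G_n$ be a smooth retraction of an open neighborhood $W$ of $G_n$ in the space of matrices, and set
\[
f_t(x)=\sigma\biggl(\frac1{2\delta(x)}\int_{t-\delta(x)}^{t+\delta(x)}\tilde f_\tau(x)\,d\tau\biggr),\qquad 0\le t\le1.
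\]
Here $\delta\colon X\to(0,1/3)$ is continuous and so small that these averages lie in $W$. Locally on $X$ all sufficiently small constants will do, so a partition of unity provides such a function.

Step 2: Put $\gamma_t=f_te_{2n}$ and fix $x\in X$. The vectors that are $\omega$-orthogonal to $\gamma_t(x)$ for some $t$ form the image of the $C^1$ map
\[
[0,1]\times\{w:\omega(w,e_{2n})=0\}\to\CC^{2n},\qquad (t,w)\mapsto f_t(x)w.
\]
The source has real dimension $4n-1$, so the image has measure zero. Hence some $p\in\CC^{2n}$ satisfies $\omega(p,\gamma_t(x))\ne0$ for all $t\in[0,1]$. By compactness of $[0,1]$, the same $p$ works on a neighborhood of $x$. Lemma \ref{cover} now gives an open cover $U_1,\dots,U_r$ of $X$ and locally constant maps $p_j\colon U_j\to\CC^{2n}$ with
\begin{equation}\label{avoid}
\omega\bigl(p_j(x),\gamma_t(x)\bigr)\ne0\qquad\text{for all }x\in U_j,\ t\in[0,1].
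\end{equation}

Step 3: Choose a partition of unity $\rho_1,\dots,\rho_r$ with $\supp\rho_j\subset U_j$, and continuous functions $\chi_j$ on $X$ with $\supp\chi_j\subset U_j$ and $\chi_j=1$ on $\supp\rho_j$. Put $s_j=\rho_1+\dots+\rho_j$, so that $s_0=0$ and $s_r=1$. Writing $f_{ts_j}$ for $f_{ts_j(x)}(x)$, and similarly for $\gamma$, define
\[
v_{2j}=\gamma_{ts_j}\quad(0\le j\le r),\qquad
v_{2j-1}=\frac{\chi_j\,p_j}{\omega(p_j,\gamma_{ts_j})}+(1-\chi_j)\,f_{ts_j}e_1\quad(1\le j\le r),
\]
where the fraction is extended by zero outside $U_j$. These vectors depend continuously on $(x,t)\in X\times[0,1]$. We have $v_0=e_{2n}$, $v_{2r}=f_te_{2n}$ and $\omega(v_{2j-1},v_{2j})=1$. Moreover $\omega(v_{2j-1},v_{2j-2})$ never vanishes. Where $\rho_j=0$ it equals $1$, because there $v_{2j-2}=v_{2j}$. Where $\rho_j>0$, the vector $v_{2j-1}$ is a nonzero multiple of $p_j$, and \eqref{avoid} applies.

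Thus $F_t=(f_t,v_1,\dots,v_{2r-1})$ is a homotopy of maps $X\to C_r$, and $F_1$ lifts $f$. The map $F_0$ takes its values in the affine space
\[
\{g=I,\ \ v_{2j}=e_{2n}\text{ and }\omega(v_{2j-1},e_{2n})=1\text{ for all }j\}\subset C_r.
\]
So $F_0$ is null-homotopic, and hence so is $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X$ is paracompact of covering dimension $2d$. Put $r=2d+1$ and $N=2r+1$. We first show by induction on $n$ that every null-homotopic holomorphic map $f\colon X\to G_n$ is a product
\begin{equation}\label{withD}
f=M_1\cdots M_N\,D
\end{equation}
of holomorphic maps to $G_n$, where $M_j$ is lower unitriangular for odd $j$ and upper unitriangular for even $j$, and $D$ is diagonal. For $n=0$ there is nothing to prove.

Let $n\ge1$. By Proposition \ref{lift}, $f$ has a null-homotopic continuous lift to $C_r$. By Proposition \ref{elliptic} and Theorem \ref{oka}, this lift is homotopic to a holomorphic lift $F$. Composing the maps of Proposition \ref{gauss} with $F$, we obtain a holomorphic factorization
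\[
f=u_1\cdots u_N\,\diag(\lambda,h,\lambda^{-1})
\]
on $X$, with $u_j$ alternately in $R^-$ and $R^+$. The map $h\colon X\to G_{n-1}$ factors through $F$, so it is null-homotopic. By induction it has a factorization $h=h_1\cdots h_ND'$ of the form \eqref{withD}.

We interleave the two products by the argument of Tavgen' \cite{Tav}, also used in \cite{HKS}. Put $k_0=I$, $k_j=\diag(1,h_1\cdots h_j,1)$, and
\[
M_j=k_{j-1}^{-1}u_jk_j=(k_{j-1}^{-1}u_jk_{j-1})\,\diag(1,h_j,1).
\]
Since $H$ normalizes $R^\pm$, the matrix $M_j$ is unitriangular of the required kind. As $M_1\cdots M_N=u_1\cdots u_Nk_N$, we get \eqref{withD} with $D=\diag(\lambda,D',\lambda^{-1})$. This completes the induction.

It remains to remove $D$. On each of the mutually $\omega$-orthogonal planes $\CC e_i\oplus\CC e_{2n+1-i}$, $1\le i\le n$, it has the form $\diag(\mu,\mu^{-1})$. Applying Whitehead's identity
\[
\begin{bmatrix}\mu&0\\0&\mu^{-1}\end{bmatrix}
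=\begin{bmatrix}1&0\\-\mu^{-1}&1\end{bmatrix}
\begin{bmatrix}1&\mu-1\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\1&1\end{bmatrix}
\begin{bmatrix}1&\mu^{-1}-1\\0&1\end{bmatrix}
\]
in all these planes at once gives $D=D_1D_2D_3D_4$, with holomorphic factors in $G_n$ that are alternately lower and upper unitriangular. With $M_j'=D^{-1}M_jD$ we conclude that
\[
f=M_1DM_2'\cdots M_N'=(M_1D_1)\,D_2\,D_3\,(D_4M_2')\,M_3'\cdots M_N'.
\]
This is a product of $N+2=4d+5$ alternately lower and upper unitriangular factors.
\end{proof}

\begin{rema}
In \cite[Theorem 3.1]{HKT} the map $f$ also depends continuously on a parameter in a compact Hausdorff space $P$. Proposition \ref{lift} applies to $P\times X$. So if Theorem \ref{oka} is replaced by the parametric Oka principle quoted in \cite[Theorem 2.5]{HKT}, the proof above gives that version too, with $2m+5$ factors, where $m$ is the covering dimension of $P\times X$.
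\end{rema}

\section{Ellipticity of \texorpdfstring{$\pi$}{the projection}}\label{sec-ell}

\begin{proof}[Proof of Proposition \ref{elliptic}]
The submersion $\pi$ is surjective: given $g$, choose a vector $w$ that is $\omega$-orthogonal neither to $e_{2n}$ nor to $ge_{2n}$, and take the chain $e_{2n},w,e_{2n},\dots,w,ge_{2n}$.

Fix $j$ with $1\le j\le 2r-1$, and write $v=v_j$, $\alpha=\omega(v_{j-1},\cdot\,)$ and $\beta=\omega(v_{j+1},\cdot\,)$. The only conditions in the definition of $C_r$ that involve $v$ are
\[
\alpha(v)\ne0,\qquad\beta(v)\ne0.
\]
Since $\alpha\ne0$ at every point of $C_r$, the vectors $a_{kl}=\alpha(e_k)e_l-\alpha(e_l)e_k$, $1\le k<l\le 2n$, span $\ker\alpha$. Consider the holomorphic vector fields that keep $g$ and all $v_i$ with $i\ne j$ fixed, and move $v$ according to
\begin{equation}\label{fields}
\dot v=v\qquad\text{or}\qquad\dot v=\beta(v)\,a_{kl}.
\end{equation}
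As $\alpha$, $\beta$ and $a_{kl}$ do not depend on $v$, these are linear differential equations with constant coefficients, and their solutions exist for all $t\in\CC$. The first flow multiplies $\alpha(v)$ and $\beta(v)$ by $e^t$. The second leaves $\alpha(v)$ unchanged and multiplies $\beta(v)$ by $e^{t\beta(a_{kl})}$. Hence the flows preserve $C_r$, and the fields are complete on $C_r$.

At a point of $C_r$ the vectors $\beta(v)a_{kl}$ span the hyperplane $\ker\alpha$, and $v$ lies outside it. So the fields \eqref{fields} span all directions of the variable $v_j$. Letting $j$ vary, we obtain finitely many complete fields that span $\ker d\pi$ everywhere, and Remark \ref{flows} applies.
\end{proof}

\begin{rema}
The second flow in \eqref{fields} is $v\mapsto v+\frac{e^{ct}-1}{c}\,\beta(v)\,a_{kl}$ with $c=\beta(a_{kl})$. It remains holomorphic where the hyperplanes $\ker\alpha$ and $\ker\beta$ coincide, which is why no stratification is needed. The entire function $(e^{ct}-1)/c$ plays the same role in the work of Buzzard and Lu \cite{BuLu} and of Hanysz \cite{Han} on complements of graphs of meromorphic functions.
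\end{rema}

\section{The number of factors}

\begin{proof}[Proof of Corollary \ref{bounds}]
(a) Repeat the proof of Theorem \ref{main} with $r=m+1$, taking for $F$ the continuous lift of Proposition \ref{lift}. This gives $2r+3=2m+5$ continuous factors.

(b) By \cite[Theorem 5.2]{HKT}, every holomorphic elementary matrix $M^\pm(A,Z)$ is a product of seven holomorphic elementary matrices with $A=I_n$. Apply this to each of the $4d+5$ factors in Theorem \ref{main}.
\end{proof}

\end{document}
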